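\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\del}{\delta}

\begin{document}
\title{Optimal strong approximations for nonconventional sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

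\begin{abstract}
We determine the size of the error in the strong invariance principle for the
sums $\sum_{n\le t}F(X(n),X(2n),\dots,X(\ell n))$. If the mixing and
approximation rates are $O(n^{-a})$, the summands have $b$ moments and
$p=b(a+1)/(a+b)>2$, then the error is $O(t^{1/p+\ve})$, and the exponent $1/p$
cannot be lowered. For bounded H\"older $F$ and processes generated by
geometrically ergodic Markov chains or by Gibbs measures the error is
$O(\log t)$, which is also best possible. An example shows that exponential
mixing alone does not give the logarithmic rate. Both upper bounds improve on
the known ones already for $\ell=1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

This paper is concerned with the accuracy of almost sure Gaussian
approximations of
\begin{equation}\label{1.1}
\Xi(t)=\sum_{1\le n\le t}\big(F(X(n),X(2n),\dots,X(\ell n))-\bar F\big).
\end{equation}
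Here $X(n)$, $n\ge0$, is a weakly dependent vector process with one-dimensional
distribution $\mu$, and $\bar F=\int F\,d\mu^{\otimes\ell}$. Such sums are
called nonconventional, after the ergodic averages of \cite{Fu}. When $F$ is a
product and $X(n)$ is the indicator of a visit to a set, they count multiple
recurrences.

Kifer and Varadhan \cite{KV} proved a functional central limit theorem for
$\Xi$. The limit is $Q(t)=\sum_iG_i(it)$, where $(G_1,\dots,G_\ell)$ is a
Brownian motion with correlated components. Kifer obtained strong
approximations, first for separate components of $\Xi$ in \cite{Ki1} and then
for the whole sum in \cite{Ki2}, where $\Xi(t)-Q(t)=O(t^{1/2-\gamma})$ a.s.\
with an unspecified $\gamma>0$. Later work has given distributional estimates
(see \cite{HK,Ha,HL}), but we know of no improvement of the almost sure rate.

More is known for $\ell=1$. For independent summands the optimal errors are
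$o(t^{1/p})$ under $p$ moments and $O(\log t)$ under an exponential moment
\cite{KMT}. For strongly mixing sequences the optimal exponent $1/p$ was found
by Merlev\`ede and Rio \cite{MR1} for $p\le3$, and by Dedecker, Merlev\`ede and
Rio \cite{DMR} for bounded summands and $p\le4$. The exponent $1/4$ is also the
limit of the Skorokhod embedding and of the spectral method of \cite{Go}.
Smaller errors have been obtained from a representation by independent
variables or by a regenerating Markov chain \cite{BLW,CDKM1}. In this way
Merlev\`ede and Rio \cite{MR2} reached $O(\log t)$ for geometrically ergodic
chains with a one-step minorization, and Cuny, Dedecker, Korepanov and
Merlev\`ede \cite{CDKM2} reached $O(\log^2t)$ for H\"older observables of
expanding maps.

We obtain the optimal exponent $1/p$ for every $\ell\ge1$ and every $p>2$, under
mixing and moment conditions alone (Theorem \ref{thmP}). For bounded H\"older
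$F$ we obtain the error $O(\log t)$ under a condition on higher correlations
which follows from a spectral gap (Theorem \ref{thmL}). It covers all
geometrically ergodic Markov chains, as well as H\"older observables of mixing
subshifts of finite type and Axiom A systems with Gibbs measures and of the
Gauss map. Theorem \ref{thmO} shows that these rates are sharp, and that the
condition on higher correlations cannot simply be omitted.

The proofs rest on Proposition \ref{core}. There dependent block sums are first
replaced, one at a time as in Lindeberg's method, by independent vectors which
reproduce the characteristic function near the origin. These are then
transported to Gaussian vectors by means of Stein kernels. Stein kernels were
introduced into strong approximation by Chatterjee \cite{Ch}, and the
interpolation which turns them into a coupling is that of Ledoux, Nourdin and
Peccati \cite{LNP}. We apply it after making the kernel triangular with respect
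to the dyadic scales of \cite{KMT}. Block distributions with a holomorphic
cumulant function are close to the classes used by Zaitsev \cite{Za}. We also
use the decomposition of $F$ and the freezing of earlier arguments from
\cite{KV}, conditional couplings in the manner of \cite{BP}, and the centered
moments and factorization of characteristic functions of \cite{SS,He}.

\section{Preliminaries and main results}\label{sec2}

We work in the framework of \cite{KV,Ki2}. The process $X(n)$ takes values in
$\bbR^\wp$, and $\cF_{kl}$, $-\infty\le k\le l\le\infty$, are $\sigma$-algebras
which increase with the interval $[k,l]$. In place of stationarity we assume
\begin{equation}\label{2.1}
X(n)\sim\mu,\qquad\text{the law of }(X(n),X(n'))\text{ depends only on }n-n'.
\end{equation}
The probability space is enlarged, when needed, by independent uniform
variables. For $s\ge1$ put
\[
\varpi_s(n)=\sup_k\,\sup\big\{\|E(g|\cF_{-\infty,k})-Eg\|_s:\
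g\text{ is }\cF_{k+n,\infty}\text{-measurable},\ |g|\le1\big\}.
\]
Thus $\varpi_1$ is four times the strong mixing coefficient. Let $\fb(n)$ be
the coefficient of absolute regularity, that is, the supremum over $k$ of the
total variation distance between the joint law on
$\cF_{-\infty,k}\otimes\cF_{k+n,\infty}$ and the product of its marginals. By
$X_j(n)$ we denote an $\cF_{n-j,n+j}$-measurable approximation of $X(n)$.

We suppose that $\bar F=0$ and that, for some $\iota>0$ and $\kappa\in(0,1]$,
\begin{equation}\label{2.2}
|F(x)|\le C(1+|x|^\iota),\qquad
|F(x)-F(y)|\le C(1+|x|^\iota+|y|^\iota)|x-y|^\kappa .
\end{equation}
Following \cite{KV}, write $F=\sum_{i=1}^\ell F_i$, where
\[
F_i(x_1,\dots,x_i)=\int F\,d\mu(x_{i+1})\cdots d\mu(x_\ell)
-\int F\,d\mu(x_i)\cdots d\mu(x_\ell).
\]
Let $Y(n)\in\bbR^\ell$ have $i$th coordinate $F_i(X(n/i),X(2n/i),\dots,X(n))$
if $i$ divides $n$, and $0$ otherwise. Then
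\begin{equation}\label{2.3}
\Xi(t)=\sum_{i=1}^\ell\Psi_i(it),\qquad\text{where}\quad
\Psi(t)=\sum_{1\le n\le t}Y(n).
\end{equation}
Put $\cR=\{j/i:1\le j\le i\le\ell\}$. Take independent copies $X^r$, $r\in\cR$,
of the process $X$, and let $\bar Y(n)$ be $Y(n)$ with each $X(rn)$ replaced by
$X^r(rn)$. Under either assumption below the limit
\[
D=\lim_{t\to\infty}t^{-1}\operatorname{Cov}\sum_{n\le t}\bar Y(n)
\]
exists (see Section \ref{sec4}). It is the covariance matrix of \cite{KV,Ki2},
and it may be singular. Throughout, $G$ is a Brownian motion in $\bbR^\ell$
with covariance matrix $D$, and $Q(t)=\sum_iG_i(it)$.

\begin{assumption}\label{assP}
There are $b>2$ and $a>b/(b-2)$ such that
$E(1\wedge|X(n)-X_j(n)|^\kappa)\le Cj^{-a}$ for all $n$ and $j\ge1$,
$E|X(0)|^{\iota'b}<\infty$, and one of the following holds, where
$d_0=(\ell-1)\wp$:

(i) $\fb(n)=O(n^{-a})$ and $\iota'=\iota$;

(ii) $\varpi_s(n)=O(n^{-a})$ for some $s\ge1$ with $s>d_0/\kappa$, and
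$\iota'=\iota+d_0/s$.
\end{assumption}

\begin{theorem}\label{thmP}
Let Assumption \ref{assP} hold and put $p=b(a+1)/(a+b)$. For every $\ve>0$ the
process $G$ can be constructed so that, almost surely,
\[
\Psi(t)-G(t)=O(t^{1/p+\ve})\qquad\text{and}\qquad
\Xi(t)-Q(t)=O(t^{1/p+\ve}).
\]
\end{theorem}

\begin{remark}
The condition $a>b/(b-2)$ says precisely that $p>2$. For $\ell=1$ we may take
$s=1$ in (ii), so that ordinary strong mixing suffices. If $X$ has all moments
and the rates decay faster than every power, the error is $O(t^\ve)$.

Assumption 2.1 of \cite{Ki2}, with the parameter $q$ of that paper at least $2$
(the estimates used there require $q>2$), implies (ii) with $a=2$ and
$b=2q(\iota+2)/(\iota+1)>4$. So the exponent $\frac12-\gamma$ of \cite{Ki2} can
be replaced by any number exceeding $\frac13+\frac2{3b}$.
\end{remark}

The centered moments $\hat E$ of an ordered family of random variables are
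defined recursively by
\begin{equation}\label{2.4}
E(g_1\cdots g_k)=\sum_{i=1}^kE(g_1\cdots g_{i-1})\,\hat E(g_i,\dots,g_k).
\end{equation}
In particular $\hat E(g_1,g_2)$ is the covariance.

\begin{assumption}\label{assL}
The function $F$ is bounded and uniformly $\kappa$-H\"older. For some $\rho<1$
we have $\fb(j)\le C\rho^j$, $\|X(n)-X_j(n)\|_\infty\le C\rho^j$, and
\begin{equation}\label{2.5}
|\hat E(g_1,\dots,g_k)|\le\prod_{i=2}^k\big(C\rho^{d_i}\big)
\end{equation}
whenever $|g_i|\le1$, $g_i$ is $\cF_{k_il_i}$-measurable, the intervals
$[k_i,l_i]$ are finite and $d_i=k_i-l_{i-1}\ge1$.
\end{assumption}

\begin{theorem}\label{thmL}
Under Assumption \ref{assL} the process $G$ can be constructed so that, almost
surely,
\[
\Psi(t)-G(t)=O(\log t)\qquad\text{and}\qquad\Xi(t)-Q(t)=O(\log t).
\]
\end{theorem}

\begin{remark}
The conditions on the process in Assumption \ref{assL} hold in the following
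cases.

(a) $X(n)$ is a measurable function of the state $\xi_n$ of a stationary,
irreducible, aperiodic, geometrically ergodic Markov chain, with kernel
$\mathsf P$ and invariant law $\pi$. Then $\|\mathsf P^n-\pi\|\le C\rho^n$ on
the space with norm $\sup|f|/V$, for some $\pi$-integrable $V\ge1$
\cite[Chapters 15, 16]{MT}, and so $\fb(n)\le C\rho^n$. The operators
$T_if(x)=E(g_if(\xi_{l_i})|\xi_{k_i}=x)$ are uniformly bounded on this space.
Hence \eqref{2.5} follows from
\[
\hat E(g_1,\dots,g_k)=\pi\big(T_1(\mathsf P^{d_2}-\pi)T_2\cdots
(\mathsf P^{d_k}-\pi)T_k1\big).
\]

(b) $X(n)$ is a H\"older observable along the orbits of a mixing subshift of
finite type with the Gibbs measure $\pi$ of a H\"older potential, and
$\cF_{kl}$ is generated by the symbols. This measure is exponentially
$\psi$-mixing, and the normalized transfer operator $\cL$ has a spectral gap on
H\"older functions \cite{Bo}. If $|g|\le1$ depends on the first $n$ symbols,
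bounded distortion bounds the operator $f\mapsto\cL^n(gf)$ uniformly. Now
\eqref{2.5} follows as in (a), with the operators in reverse order. Markov
partitions give the same for mixing Axiom A basic sets and expanding maps, and
the argument also applies to the Gauss map.

(c) $X$ is finitely dependent and satisfies \eqref{2.1}. Then
$|\hat E(g_1,\dots,g_k)|\le2^k$, and $\hat E$ vanishes when some $d_i$ exceeds
the range of dependence.
\end{remark}

\begin{theorem}\label{thmO}
For every $\ell\ge1$ the following statements hold, however $X$ and $G$ are
coupled.

{\rm(i)} If the $X(n)$ are independent symmetric signs and
$F=x_1\cdots x_\ell$, then $\Xi(t)-Q(t)=o(\log t)$ a.s.\ is impossible.

{\rm(ii)} For all $a,b$ as in Assumption \ref{assP} and $\gamma<1/p$, there are
$F$ and a stationary process satisfying Assumption \ref{assP}(i) for which
$\limsup t^{-\gamma}|\Xi(t)-Q(t)|=\infty$ a.s.

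{\rm(iii)} There are $F$ and a process satisfying \eqref{2.1} and all of
Assumption \ref{assL} except \eqref{2.5} for which
$\limsup|\Xi(t)-Q(t)|/\log t=\infty$ a.s.
\end{theorem}

Part (i) is classical, and for bounded summands lower bounds like (ii) are known
(see \cite{DMR} and the references there). We do not determine the correct
slowly varying factor in place of $t^\ve$ in Theorem \ref{thmP}, and we do not
claim sharpness under Assumption \ref{assP}(ii) with $s>1$. The process in
part (iii) is not strictly stationary.

Below, $c$ and $C$ are positive constants which may change from line to line,
$I$ is the identity matrix, and $z\cdot z'=\sum z_iz_i'$ also for complex
vectors.

\section{Strong approximations for almost Gaussian blocks}\label{sec3}

Given matrices $U_1,\dots,U_J$, extend the sequence by zeros to length $2^h$,
where $2^{h-1}<J\le2^h$. For an interval $T$ write $U(T)=\sum_{k\in T}U_k$, and
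define the norm
\[
[U]=\max_k\Big(\sum_{T\ni k}\frac{|U(T)|^2}{|T|}\Big)^{1/2},
\]
where $T$ runs over the dyadic subintervals of $\{1,\dots,2^h\}$. In this
section constants depend only on the dimension and on $K$ and $r_0$.

\begin{proposition}\label{core}
Let $q\ge C$ and let $\zeta_0,\dots,\zeta_J$ be random vectors in $\bbR^d$. For
$1\le k\le J$ let $\Lambda_k(z,z')$ be holomorphic in the ball
$|(z,z')|<r_0\le1$ of $\bbC^{2d}$, real at real points, and vanishing at $0$
together with its gradient. Let $\Sigma_k$ be the Hessian of
$z\mapsto\Lambda_k(z,z)$ at $0$. Suppose that
\begin{equation}\label{3.1}
|\Lambda_k|\le Kq,\qquad
|\nabla^2\Lambda_k(0)-\operatorname{diag}(0,qI)|\le q/10,\qquad
[\Sigma-qI]\le Kq,
\end{equation}
and put
\[
\cE_k=\int_{|(\te,\te')|<r_0}E\Big|E\Big(e^{i\te\cdot\zeta_{k-1}}
\big(e^{i\te'\cdot\zeta_k}-e^{\Lambda_k(i\te,i\te')}\big)\,\Big|\,
\zeta_0,\dots,\zeta_{k-2}\Big)\Big|\,d\te\,d\te'.
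\]
Then there is a coupling with independent $N(0,qI)$ vectors $Z_k$ such that
\begin{multline}\label{3.2}
P\Big\{\max_{k\le J}\Big|\sum_{i=1}^k(\zeta_i-Z_i)\Big|>Cq\Big\}\\
\le CJ^Ce^{-cq}+Cq^{2d}\sum_{k=1}^J\cE_k+C\sum_{k=0}^JP\{|\zeta_k|>Kq\}.
\end{multline}
\end{proposition}

The proof uses three lemmas.

\begin{lemma}\label{tree}
If $V_1,\dots,V_J$ are independent centered random matrices with
$E\exp(|V_k|^2/(Kq))\le2$, then $P\{[V]>Cq\}\le CJ^2e^{-q}$.
\end{lemma}

\begin{proof}
Let $T_0\subset\dots\subset T_h$ be the dyadic intervals containing $k$, let
$T_{-1}=\emptyset$, and put $\tau_i=2^{-i/2}|V(T_i\setminus T_{i-1})|$. The
$\tau_i$ are independent, and $Ee^{c\tau_i^2/q}\le2$ by Hoeffding's inequality
for subgaussian variables. Since
$2^{-j/2}|V(T_j)|\le\sum_{i\le j}2^{(i-j)/2}\tau_i$, we have
$\sum_j2^{-j}|V(T_j)|^2\le C\sum_i\tau_i^2$. Finally
$P\{c\sum\tau_i^2>q^2\}\le2^{h+1}e^{-q}$, and we sum over $k$.
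\end{proof}

\begin{lemma}\label{transport}
Let $(W_k,U_k)$, $k\le J$, be independent pairs, where $W_k\in\bbR^d$ is
integrable and $U_k$ is a symmetric matrix with $|U_k|\le K$. Suppose that
$P\{[U]>K\}\le\epsilon$ and that for all $g:\bbR^d\to\bbR$,
\begin{equation}\label{3.3}
\big|E\big(W_kg(W_k)-(I+U_k)\nabla g(W_k)\big)\big|\le\epsilon\|g\|_{C^1}.
\end{equation}
Then for $q\ge1$ there is a coupling with independent standard normal vectors
$Z_k$ such that
$P\{\max_k|\sum_{i\le k}(W_i-Z_i)|>C\sqrt q\}\le CJ^C(\epsilon+e^{-q})$.
\end{lemma}

\begin{proof}
Appending standard normal vectors with $U_k=0$, we may assume $J=2^h$. On
$(\bbR^d)^J$ put $\|x\|=\max_k|x_1+\dots+x_k|$, and view $U$ as a block diagonal
operator. Let $P_j$ be averaging over the dyadic intervals of length $2^j$, so
that $P_0=I$, and let $P_{h+1}=0$. Define
\[
\sA=\sum_{j=0}^h(P_j-P_{j+1})U(P_j+P_{j+1}).
\]
The symmetric part of the $j$th term is $P_jUP_j-P_{j+1}UP_{j+1}$. Hence the
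symmetric part of $\sA$ is $U$.

Let $v$ equal a fixed unit vector at the places $1,\dots,k$ and vanish
elsewhere. Let $T_j$ be as in the previous proof, with $T_{h+1}=T_h$, and put
$\tau_j=2^{-j/2}(|U(T_j)|+|U(T_{j+1})|)$. The sequence $(P_j-P_{j+1})v$ is
bounded by $1$, vanishes outside $T_{j+1}$, and is constant on $T_j$ and on
$T_{j+1}\setminus T_j$. So $v_j=(P_j+P_{j+1})U(P_j-P_{j+1})v$ vanishes outside
$T_{j+1}$ and is bounded by $2^{1-j/2}\tau_j$. It follows that
$|v_i\cdot v_j|\le C2^{-|i-j|/2}\tau_i\tau_j$, whence
\[
|\sA^{T}v|^2=\Big|\sum_jv_j\Big|^2\le C[U]^2.
\]
Let $Z$ be standard normal in $(\bbR^d)^J$ and independent of $(W,U)$. Given
$U$, each coordinate of each partial sum of $\sA Z$ is therefore normal with
variance at most $C[U]^2$. Since always $[U]\le C\sqrt J$, we obtain for
$K_1=C\sqrt q$ with $C$ large that
\begin{equation}\label{3.4}
E(\|\sA Z\|-K_1)_+\le CJ^C(\epsilon+e^{-q}).
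\end{equation}

Put $W^s=\sqrt{1-s^2}\,W+sZ$ for $0\le s\le1$. Let $f$ be smooth with first and
second derivatives bounded by $CJ^C$. Gaussian integration by parts and
\eqref{3.3} give
\begin{align*}
\frac d{ds}Ef(W^s)
&=E\,Z\cdot\nabla f(W^s)-\frac s{\sqrt{1-s^2}}E\,W\cdot\nabla f(W^s)\\
&=-sE\operatorname{tr}\big(U\nabla^2f(W^s)\big)+R_s
=-E\,(\sA Z)\cdot\nabla f(W^s)+R_s,
\end{align*}
where $|R_s|\le CJ^C\epsilon/\sqrt{1-s^2}$. In the last step we replaced $U$ by
$\sA$, using the symmetry of $\nabla^2f$, and integrated by parts in $Z$.

Let $B$ be a closed set. Mollify the $\|\cdot\|$-distance to $B$ to obtain a
function $u$ which differs from it by at most $1$, is $1$-Lipschitz for
$\|\cdot\|$, and has first and second derivatives bounded by $CJ^C$. Take a
smooth nonincreasing $\psi$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and put $f_s=\psi(u-K_1s)$. Then
\begin{align*}
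\frac d{ds}Ef_s(W^s)
&=E\,|\psi'(u(W^s)-K_1s)|\,\big(K_1+(\sA Z)\cdot\nabla u(W^s)\big)+R_s\\
&\ge-CE(\|\sA Z\|-K_1)_+-|R_s|.
\end{align*}
Integrating and using \eqref{3.4} we get
\[
P\{W\in B\}\le P\{\operatorname{dist}(Z,B)\le K_1+3\}+CJ^C(\epsilon+e^{-q}).
\]
By Strassen's theorem \cite[Theorem 11.6.2]{Du}, this inequality for all closed
$B$ yields the required coupling.
\end{proof}

\begin{lemma}\label{saddle}
Let $\Gamma$ be holomorphic in the ball $|z|<r_0$ of $\bbC^n$ and real at real
points. Suppose that $\Gamma(0)=0$, $\nabla\Gamma(0)=0$, $|\Gamma|\le Kq$ and
$\nabla^2\Gamma(0)\ge qI/10$, where $q\ge C$. Then there are a random vector
$\xi\in\bbR^n$ with $|\xi|\le q$ and a centered symmetric random matrix $V$ with
$|V|\le Cq$ and $Ee^{c|V|^2/q}\le2$, such that
\begin{gather}
|Ee^{i\te\cdot\xi}-e^{\Gamma(i\te)}|\le Ce^{-cq}\quad\text{for }|\te|\le r_1,
\label{3.5}\\
\big|E\big(\xi g(\xi)-(\nabla^2\Gamma(0)+V)\nabla g(\xi)\big)\big|
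\le Ce^{-cq}\|g\|_{C^1}.\label{3.6}
\end{gather}
Here $r_1\in(0,r_0)$ depends only on $n,K,r_0$.
\end{lemma}

\begin{proof}
By Cauchy's estimates we can choose $r_1<r_0/8$ so that
$|\nabla^2\Gamma(z)-\nabla^2\Gamma(0)|\le q/20$ for $|z|\le4r_1$. For real
$|y|\le r_1$ and $|\te|\le2r_1$ Taylor's formula then gives
\begin{equation}\label{3.7}
\operatorname{Re}\Gamma(y+i\te)\le\Gamma(y)-q|\te|^2/40.
\end{equation}
Let $0\le\psi\le1$ be smooth and even, equal to $1$ for $|\te|\le r_1$ and to
$0$ for $|\te|\ge2r_1$. Let $H$ be holomorphic, real at real points and bounded
by $C$ for $|z|<r_0/2$, and put
\[
f_H^y(x)=(2\pi)^{-n}\int\psi(\te)H(y+i\te)
e^{\Gamma(y+i\te)-(y+i\te)\cdot x}\,d\te,\qquad f_H=f_H^0.
\]
These functions are real. Differentiating $f_H^{sy}$ in $s$ and integrating by
parts in $\te$ leaves only an integral against $\nabla\psi$. By \eqref{3.7}
there are $r_2,c_1>0$ such that
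\begin{equation}\label{3.8}
|f_H(x)-f_H^y(x)|\le Ce^{-c_1q}\quad\text{if }|y|\le r_2
\text{ and }y\cdot x\ge0.
\end{equation}

Let $B=\{|x|\le\eta q\}$ with $\eta>0$ small. For $x\in B$ choose $y$ with
$\nabla\Gamma(y)=x$. By strong convexity $y$ exists, $|y|\le C|x|/q$,
$y\cdot x\ge0$, and
\[
-C|x|^2/q\le\Gamma(y)-y\cdot x\le-c|x|^2/q.
\]
Laplace's method and \eqref{3.7} show that $f_1^y(x)$ lies between two positive
constant multiples of $q^{-n/2}e^{\Gamma(y)-y\cdot x}$. If $\eta$ is small, the
error in \eqref{3.8} is negligible in comparison. Thus on $B$,
\begin{equation}\label{3.9}
0<f_1\le Cq^{-n/2}e^{-c|x|^2/q},\qquad
|f_H|\le C\Big(\frac{|x|}q+\frac1{\sqrt q}\Big)f_1\quad\text{if }H(0)=0.
\end{equation}
For $x\notin B$ take $y=\eta'x/|x|$ with $\eta'$ small compared with $\eta$.
Then \eqref{3.8} gives $|f_H(x)|\le Ce^{-cq}$. Integration by parts also gives
$|f_H(x)|\le C(q/|x|)^{n+2}$. Together these imply
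\begin{equation}\label{3.10}
\int_{B^c}(1+|x|)|f_H(x)|\,dx\le Ce^{-cq}.
\end{equation}

Let $\xi$ have density proportional to $f_1$ on $B$. Fourier inversion and
\eqref{3.10} give \eqref{3.5}. Next write $\nabla\Gamma(z)=qH(z)z$, with the
symmetric matrix $H(z)=q^{-1}\int_0^1\nabla^2\Gamma(sz)\,ds$. Integration by
parts in $\te$ gives
\[
x_af_1(x)=-q\sum_{a'}\partial_{a'}f_{H_{aa'}}(x)+R_a(x),
\]
where $R_a$ is the term containing $\nabla\psi$ and has $L^1$ norm at most
$Ce^{-cq}$. By \eqref{3.10}, inequality \eqref{3.6} holds with
$V=qf_{H-H(0)}(\xi)/f_1(\xi)$. By \eqref{3.9}, $|V|\le C(|\xi|+\sqrt q)$ and $V$
has the stated tail. Since $f_{H-H(0)}$ has integral zero, $|EV|\le Ce^{-cq}$,
and we may replace $V$ by $V-EV$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
The least eigenvalue of the form $|z'|^2+|z-z'|^2$ exceeds $3/10$. So Lemma
\ref{saddle} applies to
\[
\Gamma_k(z,z')=\Lambda_k(z,z')+\tfrac q2(z-z')\cdot(z-z')
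-\tfrac q{20}(z\cdot z+z'\cdot z').
\]
Add an independent $N(0,qI/10)$ vector in $\bbR^{2d}$ to the vector given by
that lemma, and call the result $(\eta_k,\eta_k')$. For $|(\te,\te')|\le r_1$,
\begin{equation}\label{3.11}
Ee^{i\te\cdot\eta_k+i\te'\cdot\eta_k'}
=e^{\Lambda_k(i\te,i\te')-q|\te-\te'|^2/2}+O(e^{-cq}).
\end{equation}
Take these pairs, vectors $g_1,\dots,g_J\sim N(0,qI)$ and
$\eta_{J+1}\sim N(0,qI/10)$ independent of each other and of the $\zeta_k$.
Write $x\mathbf e_i$ for the sequence, indexed by $0,\dots,J$, which has $x$ at
place $i$ and zeros elsewhere. For $0\le k\le J$ put
\[
H^k=\sum_{i=0}^k\zeta_i\mathbf e_i
+\sum_{i=1}^kg_i(\mathbf e_{i-1}-\mathbf e_i)
+\sum_{i=k+1}^J(\eta_i\mathbf e_{i-1}+\eta_i'\mathbf e_i)
+\eta_{J+1}\mathbf e_J.
\]

Let $g\sim N(0,qI/10)$ be the independent Gaussian summand of $\eta_{k+1}$. The
sequences $H^k$ and $H^{k-1}$ are the same function of
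$\zeta_0,\dots,\zeta_{k-2}$, of further independent variables, and of the pair
\[
(\zeta_{k-1}+g_k,\ \zeta_k-g_k+g),\quad\text{respectively}\quad
(\zeta_{k-1}+\eta_k,\ \eta_k'+g).
\]
Condition on $\zeta_0,\dots,\zeta_{k-2}$. Both pairs have characteristic
functions bounded by $e^{-cq|(\te,\te')|^2}$, and for $|(\te,\te')|\le r_1$ we
compare them by \eqref{3.11}. By Fourier inversion, the expected supremum of the
difference of their conditional densities is at most $C(\cE_k+e^{-cq})$.
Integrating over a ball of radius $Cq$, and adding the probability that the
first pair is outside this ball, we bound the total variation distance between
$H^k$ and $H^{k-1}$ by
\[
Cq^{2d}(\cE_k+e^{-cq})+P\{|\zeta_{k-1}|>Kq\}+P\{|\zeta_k|>Kq\}.
\]
Thus $H^J$ and $H^0$ can be coupled to be equal, except with a probability
bounded by the right side of \eqref{3.2}. Their partial sums up to place $k$ are
\[
\zeta_0+\sum_{i=1}^k\zeta_i+g_{k+1}\qquad\text{and}\qquad
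\zeta_0+\sum_{i=1}^k(\eta_i+\eta_i')+\eta_{k+1},
\]
where $g_{J+1}=\eta_{J+1}$. The first and last terms in both expressions are
$O(q)$ for all $k$, with an exceptional probability of the same size.

It remains to couple the independent vectors $W_k=(\eta_k+\eta_k')/\sqrt q$.
Let $S(x,x')=x+x'$. By \eqref{3.6} and Gaussian integration by parts they
satisfy \eqref{3.3} with $\epsilon=Ce^{-cq}$ and
\[
I+U_k=q^{-1}S\big(\nabla^2\Gamma_k(0)+qI/10+V_k\big)S^T
=q^{-1}(\Sigma_k+SV_kS^T).
\]
By \eqref{3.1} and Lemma \ref{tree}, $|U_k|\le C$ and
$P\{[U]>C\}\le CJ^2e^{-q}$. We apply Lemma \ref{transport} and compose the
couplings.
\end{proof}

\section{Reduction to one time window}\label{sec4}

Write $Y(n)=f_n(e_n,X(n))$, where $e_n$ consists of the $X(rn)$ with $r\in\cR$,
$r<1$ and $rn$ an integer. We call $e_n$ the environment. The functions $f_n$
have period $\ell!$ in $n$, and $\int f_n(e,x)\,d\mu(x)=0$.

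Under Assumption \ref{assP} we have, for fixed $e,e'$,
\begin{equation}\label{4.1}
|Ef_n(e,X(n))f_{n'}(e',X(n'))^T|\le\chi_{n-n'}(1+|e|^\iota)(1+|e'|^\iota),
\end{equation}
where $\chi_u=C(1+|u|)^{-a(1-2/b)}$ is summable. Indeed, divide the two
functions by $1+|e|^\iota$ and $1+|e'|^\iota$, cut them off smoothly at
$|x|^\iota=M$, and replace $X$ by $X_{[u/3]}$, where $u=|n-n'|\ge3$. This bounds
the covariance by $C(M^{2-b}+M^2u^{-a})$, and we take $M=u^{a/b}$. Under
Assumption \ref{assL} the same argument without a cutoff bounds the left side of
\eqref{4.1} by $Ce^{-c|n-n'|}$.

Put $\bar c(n,n')=E\bar Y(n)\bar Y(n')^T$. By \eqref{2.1} this is invariant
under a common shift of $n,n'$ by $\ell!$, and we extend it to all integers by
this invariance. Integrating the bounds just proved, we see that $D$ exists and
is the average over a period of
\begin{equation}\label{4.2}
\bar\sigma(n)=\bar c(n,n)+\sum_{u\ge1}\big(\bar c(n,n-u)+\bar c(n-u,n)\big).
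\end{equation}
Let $d$ be the rank of $D$. Choose $\Pi:\bbR^\ell\to\bbR^d$ vanishing on
$\ker D$, with $\Pi D\Pi^T=I$. It suffices to approximate $\Pi\Psi$ by a
standard Brownian motion $B$ and to bound $v\cdot\Psi$ for $v\in\ker D$. We then
take $G=D\Pi^TB$, and the statements about $\Xi$ follow from \eqref{2.3}.

Fix $\vartheta>1$ with $\vartheta^2r<r'$ for all $r<r'$ in $\cR$. Put
$N_j=[\vartheta^j]$, $W_j=(N_j,N_{j+1}]$ and $\cG_j=\cF_{-\infty,N_j}$. We
usually drop the index $j$ and assume $N$ large. The intervals $rW$, $r\in\cR$,
are at mutual distances at least $cN$. In particular the environments of all
$n\in W$ involve only times at least $cN$ before the window.

In each of the next two sections we choose $m\le L=o(N)$ and $q\ge2\log N$,
depending on $N$, and approximations $\tilde Y(n)$ of $Y(n)$ which are
$\cF_{-\infty,n+m}$-measurable. We split $W$ into consecutive blocks
$I_{-1},I_0,\dots,I_{J+1}$ of length $L$, except that the last has length
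between $L$ and $2L$. Put
\begin{equation}\label{4.3}
\zeta_k=\sqrt{q/L}\ \Pi\sum_{n\in I_k}\tilde Y(n)\quad(0\le k\le J),\qquad
\del=\sqrt{qL}.
\end{equation}
In both cases $\del\asymp N^\gamma\log N$ with $0\le\gamma<1/2$.

\begin{lemma}\label{glue}
Suppose that, almost surely for all large $j$, the partial sums of $\tilde Y$
inside each block are at most $C\del_j$ in norm. Suppose also that the
conditional law of $(\zeta_k)$ given $\cG_j$ can be coupled with independent
$N(0,qI)$ vectors so that the event in \eqref{3.2} has probability $\pi_j$,
where $\sum_jE\pi_j<\infty$. Then there is a standard Brownian motion $B$ such
that almost surely $\Pi\sum_{n\le t}\tilde Y(n)-B(t)=O(\del_j)$ for $t\in W_j$.
\end{lemma}

\begin{proof}
The conditional couplings can be chosen measurably (apply
\cite[Corollary 5.22]{Vi} to a continuous cost which vanishes up to the
threshold in \eqref{3.2} and equals $1$ beyond twice that threshold). Realize
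them with new independent uniform variables for each window. Let $\cA_j$ be
generated by $\cG_j$ and all auxiliary variables of the earlier windows. Complete
the vectors $\sqrt{L/q}\,Z_k$, $1\le k\le J$, by independent bridges and end
pieces to a Brownian motion $B_j$ on $[0,|W_j|]$. It is independent of $\cA_j$,
and it is $\cA_{j+1}$-measurable because the $\zeta_k$ are
$\cG_{j+1}$-measurable. Its oscillations on the blocks are at most $C\del_j$,
except with probability $CNe^{-q}$. By the Borel--Cantelli lemma, almost surely,
\[
\sup_t\Big|\Pi\sum_{N_j<n\le N_j+t}\tilde Y(n)-B_j(t)\Big|=O(\del_j).
\]

We must keep the errors at the endpoints from accumulating. The error
$\Delta_j=\Pi\sum_{n\in W_j}\tilde Y(n)-B_j(|W_j|)$ is $\cA_{j+2}$-measurable.
By the Cameron--Martin formula, the conditional law of
$B_j(t)+t\Delta_{j-2}/|W_j|$ given $\cA_j$ is within total variation distance
$|\Delta_{j-2}|/|W_j|^{1/2}$ of Wiener measure. These numbers are almost surely
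summable. Using one more auxiliary variable in each window, choose by maximal
coupling a Brownian motion $B_j'$ which is independent of $\cA_j$ and
$\cA_{j+1}$-measurable. By the conditional Borel--Cantelli lemma,
$B_j'(t)=B_j(t)+t\Delta_{j-2}/|W_j|$ for all large $j$. The $B_j'$ are
independent, and we let $B$ be their concatenation. The endpoint errors now
telescope, leaving $\Delta_{j-1}+\Delta_{j-2}+O(1)$ at time $N_j$.
\end{proof}

The quantities $\cE_k$ will be estimated by the following elementary lemma.

\begin{lemma}\label{rec}
For $0<\varrho<1$ there is $\epsilon_0>0$ with the following property. Let
$|w(s,t)|\le\epsilon\varrho^{2(t-s)}$ for $1\le s\le t$, where
$\epsilon\le\epsilon_0$. Let $\varphi_0=1$ and
\[
\varphi_t=\varphi_{t-1}+\sum_{s=1}^tw(s,t)\varphi_{s-1},\qquad
\Phi_t=\Phi_{t-1}+\sum_{s=1}^tw(s,t)\Phi_{s-1}+\epsilon_t\qquad(t\ge1).
\]
Then $\lambda_t=\varphi_t/\varphi_{t-1}$ satisfies
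$|\lambda_t-1|\le\epsilon/(1-\varrho)$, and
$\Theta_t=\Phi_t-\lambda_t\Phi_{t-1}$ satisfies
$|\Theta_t|\le\sum_{s=1}^t\varrho^{t-s}|\epsilon_s|$.
\end{lemma}

\begin{proof}
We have $\lambda_t-1=\sum_sw(s,t)\varphi_{s-1}/\varphi_{t-1}$. The first bound,
together with $|\lambda_t|\ge\varrho$, follows by induction. Since
$\Theta_i/\varphi_i=\Phi_i/\varphi_i-\Phi_{i-1}/\varphi_{i-1}$, we have
\[
\Theta_t=\epsilon_t-\sum_sw(s,t)\sum_{s\le i<t}\Theta_i\varphi_{s-1}/\varphi_i.
\]
Hence
$|\Theta_t|\le|\epsilon_t|+C\epsilon\sum_{i<t}\varrho^{2(t-i)}|\Theta_i|$, and
the second bound follows by induction.
\end{proof}

\section{The logarithmic rate}\label{sec5}

Throughout this section Assumption \ref{assL} holds.

\begin{lemma}\label{cluster}
Let $L$ be even and let $g_1,\dots,g_{2L}$ be real random vectors bounded by
$K$, where $g_n$ is $\cF_{n-L/2,n+L/2}$-measurable. Suppose that for each
$j\ge0$ the vector $g_n$ is within $Ke^{-j/K}$, in $L^\infty$, of an
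$\cF_{n-j,n+j}$-measurable vector. Put $S=\sum_{n\le L}g_n$,
$S'=\sum_{n>L}g_n$ and $\phi(z,z')=Ee^{z\cdot S+z'\cdot S'}$.

There are $r_0,c,C>0$, independent of $L$, such that for $|(z,z')|<r_0$ the
function $\phi$ has a holomorphic logarithm bounded by $CL$, and
\begin{equation}\label{5.1}
\Big|E\big(Ue^{z\cdot S+z'\cdot S'}\big)
-E\big(Ue^{z\cdot S}\big)\frac{\phi(z,z')}{\phi(z,0)}\Big|\le Ce^{-cL}
\end{equation}
for every $\cF_{k,L/2}$-measurable $U$ with $|U|\le1$ and $k$ finite. The same
holds after any shift of time.
\end{lemma}

\begin{proof}
Let $z_n=z$ for $n\le L$ and $z_n=z'$ otherwise. Taking differences of
successive approximations, write
$e^{z_n\cdot g_n}=1+\sum_{j=0}^{L/2}u_{n,j}$, where $u_{n,j}$ is holomorphic in
$z_n$, is $\cF_{n-j,n+j}$-measurable and satisfies $|u_{n,j}|\le Cr_0e^{-j/K}$.
Expanding the product over $n$ gives a sum over configurations, that is, sets
of pairs $(n,j)$ with distinct $n$. Let $\varphi_t$ be the sum of
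$E\prod u_{n,j}$ over the configurations in which all $n+j\le t$. Define
$\Phi_t$ in the same way with the additional factor $U$. Then $\varphi_t=1$ for
$t\le0$, $\varphi_{3L}=\phi$, and $|\Phi_t|\le e^{Cr_0L}$. For $t\le L$ neither
$\varphi_t$ nor $\Phi_t$ depends on $z'$.

In a configuration, merge overlapping intervals $[n-j,n+j]$ into components, and
multiply the $u_{n,j}$ within each component. Let $w(s,t)$ be the sum of the
centered moments of these products, over the configurations whose intervals have
convex hull $[s,t]$. For such a configuration, $t-s$ is at most the sum of the
gaps $d_i$ and of the numbers $2j$. So \eqref{2.5} bounds its contribution by
$e^{-c(t-s)}\prod Cr_0e^{-cj}$. For small $r_0$ we get
\[
|w(s,t)|\le e^{-c(t-s)}\big((1+Cr_0)^{t-s+1}-1\big)\le Cr_0\varrho^{2(t-s)},
\]
with $\varrho<1$ independent of $r_0$. Applying \eqref{2.4} to the components
gives $\varphi_t-\varphi_{t-1}=\sum_sw(s,t)\varphi_{s-1}$. After collecting the
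terms with $s\le1$ into $w(1,t)$, we are in the situation of Lemma \ref{rec}.
Hence $\log\phi=\sum_{t\le3L}\log\lambda_t$ is holomorphic, and
$|\log\varphi_t|\le Cr_0L$.

For $\Phi_t$ we treat the interval $[k,L/2]$ as one more interval of each
configuration. If $t>L/2$, then \eqref{2.4} expresses $\Phi_t-\Phi_{t-1}$ as
$\sum_{s>L/2}w(s,t)\Phi_{s-1}$ plus the centered moments involving all
components, including that of $U$. As above, the latter sum to at most
$e^{Cr_0L}\varrho^{2(t-L/2)}$. So in Lemma \ref{rec},
\[
|\epsilon_t|\le Ce^{Cr_0L}\varrho^{2(t-L/2)_+},\qquad
|\Theta_t|\le Ce^{Cr_0L}\varrho^{t-L/2}\quad(t>L).
\]
Consequently
\[
|\Phi_{3L}/\varphi_{3L}-\Phi_L/\varphi_L|\le Ce^{Cr_0L}\varrho^{L/2}.
\]
We subtract the same estimate with $z'=0$, multiply by $\phi(z,z')$ and take
$r_0$ small. This gives \eqref{5.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
Let $L$ be the least multiple of $8\,\ell!$ exceeding $A\log N$, and let $q=L$
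and $m=L/8$. The constants below do not depend on $A$, and we take $A$ so large
that every bound $Ce^{-cL}$ is as small a power of $N$ as we need. For $n\in W$
put
\[
y_n(e)=f_n(e,X_m(n))-Ef_n(e,X_m(n)),\qquad\tilde Y(n)=y_n(\tilde e_n),
\]
where $\tilde e_n$ is $e_n$ with $X$ replaced by $X_m$. Then
$|Y(n)-\tilde Y(n)|\le N^{-4}$, and the first hypothesis of Lemma \ref{glue}
holds because $\tilde Y$ is bounded.

The $\tilde e_n$ are $\cG$-measurable. The conditional law given $\cG$ of the
$X_m(n)$, $n\in I_0\cup\dots\cup I_J$, is at expected total variation distance
at most $\fb(L/2)$ from their unconditional law. So we may fix the environment
and apply Proposition \ref{core} to the unconditional law of
$\zeta_k=\Pi\sum_{n\in I_k}y_n(e_n)$. Put
\[
\Lambda_k(z,z')=\log Ee^{z\cdot\zeta_{k-1}+z'\cdot\zeta_k}
-\log Ee^{z\cdot\zeta_{k-1}}.
\]
Lemma \ref{cluster} gives $|\Lambda_k|\le CL$ and $\cE_k\le Ce^{-cL}$, uniformly
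in the environment. Also $|\zeta_k|\le CL$.

The covariances $c(n,n')=Ey_n(e_n)y_{n'}(e_{n'})^T$ are $O(e^{-c|n-n'|})$.
Therefore $\nabla^2\Lambda_k(0)=\operatorname{diag}(0,\Sigma_k)+O(1)$, and
$\Sigma_k=\Sigma_k'+O(N^{-2})$, where
\[
\Sigma_k'=\sum_{n\in I_k}\Pi\sigma_n\Pi^T,\qquad
\sigma_n=c(n,n)+\sum_{u=1}^m\big(c(n,n-u)+c(n-u,n)\big).
\]
To verify \eqref{3.1} we show that, for the random environment $\tilde e$,
\begin{equation}\label{5.2}
P\big\{\max_k|\Sigma_k'-LI|>L/20\ \text{ or }\ [\Sigma'-LI]>CL\big\}\le C/N.
\end{equation}

The matrix $\Sigma_k'$ is a function of the $X_m(i)$ with
$i\in r(I_{k-1}\cup I_k)$, $r<1$. Let $k$ run through one residue class modulo
$2\ell+2$. Then all these intervals, enlarged by $m$, are at mutual distances at
least $L$. At a total variation cost $CN\fb(L)$ we may take the corresponding
groups of variables to be independent. The $\Sigma_k'$ in this class are then
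independent, and $E\Sigma_k'=LI+O(N^{-2})$ by \eqref{4.2}.

Reveal the groups one ratio $r$ at a time. This writes $\Sigma_k'-E\Sigma_k'$ as
a sum of $|\cR|-1$ martingale differences. Given the groups already revealed,
each difference is a centered sum over $n\in I_k$ of bounded variables. Collect
these variables according to the site $[rn]$. They satisfy the hypotheses of
Lemma \ref{cluster}, because omitting the terms $u>j$ of $\sigma_n$ and
replacing $X_m$ by $X_j$, for $j\le m$, changes $\sigma_n$ by $O(e^{-cj})$.
So the conditional logarithmic Laplace transform of each difference is
holomorphic and bounded by $CL$ in a fixed ball, and it vanishes to second order
at $0$. It is thus at most $CL|z|^2$ for small real $z$. For the other real $z$
the same bound holds because the difference is bounded by $CL$. It follows that
$E\exp(c|\Sigma_k'-E\Sigma_k'|^2/L)\le2$. Lemma \ref{tree} and the triangle
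inequality over the residue classes now give \eqref{5.2}.

For large $A$, Proposition \ref{core} therefore gives $E\pi_j\le C/N_j$. By
Lemma \ref{glue}, $\Pi\Psi(t)-B(t)=O(\log t)$ almost surely.

Finally let $Dv=0$. For $n'\le n$ we have
\[
|EY(n)Y(n')^T-\bar c(n,n')|\le Ce^{-cn}.
\]
Indeed, if $n'\ge n/\vartheta$, then the pairs of times $(rn',rn)$ with
different $r$ are at distance at least $cn$, and we use mixing and
approximation. Otherwise $n$ exceeds all other times involved by at least $cn$,
and both terms are $O(e^{-cn})$ because $\int f_n(e,x)\,d\mu(x)=0$. Hence
$E(v\cdot\Psi(N))^2\le C$. By Doob's inequality the martingale
$M_t=E(v\cdot\Psi(N)|\cF_{-\infty,t})$ stays below $\log N$ in modulus, except
with probability $C/\log^2N$.

For $n\le t-L$ we have $|Y(n)-E(Y(n)|\cF_{-\infty,t})|\le Ce^{-cL}$. For $n>t+L$
we have $E|E(Y(n)|\cF_{-\infty,t})|\le Ce^{-cL}$, since the time $n$ is at
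distance at least $cL$ both from $t$ and from its environment. So
$\max_{t\le N}|M_t-v\cdot\Psi(t)|\le CL$, except with probability $1/N$. These
probabilities are summable along $N=N_j$, and so $v\cdot\Psi(t)=O(\log t)$
almost surely.
\end{proof}

\section{Polynomial rates}\label{sec6}

Now let Assumption \ref{assP} hold, and fix $\ve>0$ with $1/p+\ve<1/2$. Put
\[
m=[N^{1/(a+1)}],\quad M=m^{a/b},\quad R=M^{1/\iota'},\quad\del_0=mM,\quad
q=\log^2N,
\]
and let $L$ be the least multiple of $3m$ exceeding $\del_0^2N^{2\ve}$. We use
repeatedly that
\begin{equation}\label{6.1}
Nm^{-a}\asymp m,\qquad M^{-b}=m^{-a},\qquad\del_0\asymp N^{1/p}.
\end{equation}
Thus $\del\asymp N^{1/p+\ve}\log N$. Since $\ve$ is arbitrary, it suffices to
obtain the error $O(\del)$.

Let $\psi$ be a smooth cutoff on $\bbR^\wp$, equal to $1$ for $|x|\le1$ and to
$0$ for $|x|\ge2$. Define $f_n^R$ like $f_n$, starting from
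$F(x)\prod_i\psi(x_i/R)$. This function satisfies \eqref{2.2} uniformly in $R$,
so \eqref{4.1} holds for $f_n^R$. Put
\[
y_n(e)=f_n^R(e,X_m(n))-Ef_n^R(e,X_m(n)),\qquad\tilde Y(n)=y_n(\tilde e_n),
\]
where again $\tilde e_n$ is $e_n$ with $X$ replaced by $X_m$. Then
$E|Y(n)-\tilde Y(n)|\le C(M^{1-b}+Mm^{-a})$, and the sum of these bounds over
$W$ is $O(\del_0)$. By Markov's inequality and the Borel--Cantelli lemma we may
replace $Y$ by $\tilde Y$.

Let $\cK$ be the class of functions on $(\bbR^\wp)^\ell$ whose supremum and
$\kappa$-H\"older constant are at most $CR^\iota$, and which do not change when
an argument is projected radially onto the ball $|x|\le2R$. Each coordinate of
$y_n$ is such a function of at most $\ell-1$ entries of the environment and of
$X_m(n)$. The next lemma is a multilinear form of the conditioning estimates of
\cite{KV}.

\begin{lemma}\label{freeze}
Let $g_1,\dots,g_k\in\cK$, let $x_i\in\bbR^\wp$ be
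$\cF_{t+u,\infty}$-measurable, and let $e_i\in\bbR^{d_0}$ be
$\cF_{-\infty,t}$-measurable. For nonrandom $v_i$ put
$H(v_1,\dots,v_k)=E\prod_ig_i(v_i,x_i)$. Then
\[
E\Big|E\Big(\prod_ig_i(e_i,x_i)\Big|\cF_{-\infty,t}\Big)-H(e_1,\dots,e_k)\Big|
\le C_kM^ku^{-a}.
\]
\end{lemma}

\begin{proof}
In case (i) this follows from the definition of $\fb$, since $R^\iota=M$. In
case (ii), project the entries of $e_i$ onto the ball of radius $2R$ and
approximate the result by the corners of dyadic cubes of side $2^{-l}$. Taking
successive differences gives $g_i=\sum_{l\ge0}g_{i,l}$, where
$|g_{i,l}|\le CR^\iota2^{-l\kappa}$ and $g_{i,l}$ depends on $e_i$ only through
one of at most $CR^{d_0}2^{ld_0}$ cubes. The maximum of $n$ variables has $L^s$
norm at most $n^{1/s}$ times their largest $L^s$ norm. So the term
$\prod_ig_{i,l_i}$ contributes at most
\[
\varpi_s(u)\prod_iCR^{\iota+d_0/s}2^{-l_i(\kappa-d_0/s)}.
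\]
We sum over $l_1,\dots,l_k$.
\end{proof}

Divide $W$ into subblocks $(N+3m(t-1),N+3mt]$. An incomplete subblock at the end
contributes $O(\del_0)$ and will be ignored. Let $\xi_t$ be the sum of
$\tilde Y$ over subblock $t$, with $\xi_0=0$, so that $|\xi_t|\le C\del_0$. Let
$E^*$ denote expectation with the environment frozen: we take the expectation
with nonrandom $e_n$ and then substitute $\tilde e_n$. Thus $E^*\xi_t=0$. Put
\[
\sigma_t=E^*(\xi_t\xi_t^T+\xi_t\xi_{t-1}^T+\xi_{t-1}\xi_t^T),\qquad
v_t=E^*|\xi_t|^2.
\]
These quantities are $\cG$-measurable.

We need the following consequence of Freedman's inequality \cite{Fr}. Let
$\eta_t$, $t\le CN$, be adapted to a filtration $\cH_t$ and bounded by $K$, and
let $k$ be fixed. Except with probability $CN^{-2}$, for all intervals $T$,
\begin{equation}\label{6.2}
\Big|\sum_{t\in T}\big(\eta_t-E(\eta_t|\cH_{t-k})\big)\Big|
\le C\log N\Big(K+\Big(\sum_{t\in T}E(|\eta_t|^2|\cH_{t-k})\Big)^{1/2}\Big).
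\end{equation}
To see this, treat each residue class modulo $k$ separately, and take a union
bound over the intervals and over dyadic values of the conditional variance.

\begin{lemma}\label{cov}
For an interval $T$ of subblock indices let $n_T=3m|T|$. Then
$|E\sum_T\sigma_t-n_TD|\le C\del_0^2$. Moreover, on an event $\Omega_0\in\cG$ of
probability at least $1-CN^{-\ve}$, for all such $T$,
\begin{equation}\label{6.3}
\Big|\sum_{t\in T}\sigma_t-n_TD\Big|\le CN^{\ve/2}\del_0\sqrt{n_T+L},\qquad
\sum_{t\in T}v_t\le C(n_T+L).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\sigma_t$ is a sum of $E^*\tilde Y(n)\tilde Y(n')^T$ over $O(m^2)$
pairs. Replace each term by
\[
c(n,n')=\int f_n^R(\tilde e_n,x)f_{n'}^R(\tilde e_{n'},x')^T\,d\mu_{n-n'}(x,x'),
\]
where $\mu_{n-n'}$ is the law of $(X(n),X(n'))$. This costs $CM^2m^{-a}$ per
pair. The window has $O(Nm)$ pairs, so the total cost is $O(\del_0^2)$ by
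\eqref{6.1}. By \eqref{4.1},
\[
|c(n,n')|\le\omega(n,n'):=C\chi_{n-n'}\Big(1+\sum_x(1+|x|\wedge2R)^{2\iota}\Big),
\]
where $x$ runs over the entries of $\tilde e_n$ and $\tilde e_{n'}$. So each
entry of $c$ is the difference of two nonnegative kernels, $c_{ii'}+\omega$ and
$\omega$. Both are integrals, against measures of bounded mass, of products of
two functions in $\cK$.

Let $\eta_t$ be the sum of one of these kernels over the pairs belonging to
$\sigma_t$, so that $0\le\eta_t\le C\del_0^2$. We integrate out the environment
one ratio at a time. Let $r$ be the largest ratio still present. Let $\eta_t'$
be obtained from $\eta_t$ by integrating the variables at the times $rn,rn'$
against the true law of $(X(rn),X(rn'))$. This preserves nonnegativity, the
bound and the product structure. The $\eta_t$ are adapted to
$\cH_t=\cF_{-\infty,[r(N+3mt)]+m}$. For $k=\ell+2$ the variables of ratio $r$ in
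$\eta_t$ lie at distance at least $m$ beyond $\cH_{t-k}$, and those of smaller
ratios are $\cH_{t-k}$-measurable. By Lemma \ref{freeze} and \eqref{6.1},
\begin{equation}\label{6.4}
\sum_tE\big|E(\eta_t|\cH_{t-k})-\eta_t'\big|\le CNm\,M^2m^{-a}\le C\del_0^2.
\end{equation}
Since $\eta_t^2\le C\del_0^2\eta_t$, inequality \eqref{6.2} shows that the square
roots of $\sum_T\eta_t$ and $\sum_TE(\eta_t|\cH_{t-k})$ differ by at most
$C\del_0\log N$. By \eqref{6.4} and Markov's inequality we conclude that, except
with probability $CN^{-\ve}$, for all $T$,
\[
\Big|\Big(\sum_T\eta_t\Big)^{1/2}-\Big(\sum_T\eta_t'\Big)^{1/2}\Big|
\le CN^{\ve/2}\del_0.
\]

After all ratios have been removed we are left with a nonrandom sum. It is at
most $Cn_T$, because $\chi$ is summable and $E|X(0)|^{2\iota}<\infty$. Hence
$\sum_T\eta_t$ differs from it by at most $CN^{\ve/2}\del_0\sqrt{n_T+L}$, and by
\eqref{6.4} its expectation differs from it by $O(\del_0^2)$. The kernel
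$\omega$ gives the bound on $\sum v_t$.

The fully integrated $c(n,n')$ is $\bar c(n,n')$ for the truncated function. By
H\"older's inequality the truncation costs $CM^{2-b}=CM^2m^{-a}$ per pair. The
pairs of \eqref{4.2} which are absent have $|n-n'|>m$, apart from $O(m^2)$ pairs
at the start of the window. Since $N\sum_{u>m}\chi_u\le C\del_0^2$, the fully
integrated $\sum_T\sigma_t$ equals $n_TD+O(\del_0^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
From now on $\cH_t=\cF_{-\infty,N+3mt+m}$. By Lemma \ref{freeze},
\begin{equation}\label{6.5}
E|E(\xi_t|\cH_s)|\le C\del_0\big(m(t-s-1)\big)^{-a}\qquad(-1\le s\le t-2),
\end{equation}
and $E|E(|\xi_t|^2|\cH_{t-2})-v_t|\le C\del_0^2m^{-a}$. Summed over $t$, with
$s=t-2$, these bounds give $O(\del_0)$ and $O(\del_0^2)$. In each block we apply
Markov's inequality to the two sums, with thresholds $\sqrt L$ and $L$, and then
use \eqref{6.2} and \eqref{6.3}. We obtain
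\begin{equation}\label{6.6}
\sum_kP\big(\Omega_0\cap\{\text{a partial sum of $\tilde Y$ in $I_k$ exceeds }
C\del\}\big)\le CN^{-\ve}.
\end{equation}
This gives the first hypothesis of Lemma \ref{glue}. It also bounds the
expectation over $\Omega_0$ of the last term of \eqref{3.2}, when Proposition
\ref{core} is applied conditionally on $\cG$.

Next we construct $\Lambda_k$. Number the subblocks of $I_{k-1}\cup I_k$ by
$1,\dots,2T_0$, where $T_0=L/(3m)\ge N^{2\ve}/3$, and shift the indices of
$\xi_t,\sigma_t,v_t,\cH_t$ accordingly. Then $\cH_0$ contains $\cG$ and
determines $\zeta_0,\dots,\zeta_{k-2}$. Let $|(z,z')|<1$, and let $z_t=z$ for
$t\le T_0$ and $z_t=z'$ otherwise. Put
\[
\tau=\del_0\sqrt{q/L}\le N^{-\ve}\log N,\qquad
u_t=\exp\big(\sqrt{q/L}\ z_t\cdot\Pi\xi_t\big)-1.
\]
Fix $k_0\ge2$, independent of $N$, with $\tau^{k_0}\le1/N$. Define
\[
h_{t,t}=u_t,\qquad h_{s-1,t}=u_{s-1}(h_{s,t}-E^*h_{s,t}),
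\]
and let $w(s,t)=E^*h_{s,t}$ for $0\le t-s<k_0$, with $w(s,t)=0$ otherwise. Then
$|h_{s,t}|\le(C\tau)^{t-s+1}$. So Lemma \ref{rec} applies with $\varrho=1/2$,
and we set
\[
\Lambda_k=\sum_{T_0<t\le2T_0}\log\lambda_t.
\]
This function is $\cG$-measurable, holomorphic, real at real points, and
vanishes to second order at $0$.

Put $\hat v_t=(q/L)(v_t+v_{t-1})$. Since $E^*\xi_t=0$, Taylor's formula gives,
up to errors $O(\tau\hat v_t)$,
\[
w(t,t)=\frac q{2L}E^*(z_t\cdot\Pi\xi_t)^2,\qquad
w(t-1,t)=\frac qLE^*(z_{t-1}\cdot\Pi\xi_{t-1})(z_t\cdot\Pi\xi_t).
\]
The other $w(s,t)$ are $O(\tau\hat v_t)$ and vanish to third order at $0$. Now
$\lambda_t-1=\sum_sw(s,t)\varphi_{s-1}/\varphi_{t-1}$, and the ratios in the
nonzero terms are $1+O(\tau)$. Hence
\[
\log\lambda_t=\frac q{2L}\,z'\cdot\Pi\sigma_t\Pi^Tz'+O(\tau\hat v_t)
\qquad(t>T_0),
\]
with an additional error $O(\tau^2)$ when $t=T_0+1$. The quadratic terms also
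show that $\Sigma_k=(q/L)\sum_{t>T_0}\Pi\sigma_t\Pi^T$. By \eqref{6.3}, on
$\Omega_0$ and uniformly for $T_0\le t\le2T_0$,
\begin{equation}\label{6.7}
\sum_{t<s\le2T_0}\log\lambda_s
=\frac q2\,\frac{2T_0-t}{T_0}\,z'\cdot z'+o(1).
\end{equation}
Taking $t=T_0$ and using Cauchy's estimates we get the first two conditions in
\eqref{3.1}. The third follows from \eqref{6.3}, which gives
$[\Sigma-qI]\le CqN^{-\ve/2}\sqrt{\log N}$.

Now let $z,z'$ be purely imaginary. Put $P_t=\prod_{s=1}^t(1+u_s)$, so that
$|P_t|=1$, and let $\Phi_t=E(P_t|\cH_0)$. We have $P_t-P_{t-1}=P_{t-1}h_{t,t}$
and, for $0\le t-s<k_0$ and $s\ge2$,
\[
P_{s-1}h_{s,t}=P_{s-1}w(s,t)+P_{s-2}\big(h_{s,t}-w(s,t)\big)+P_{s-2}h_{s-1,t}.
\]
For $t>k_0+1$ apply this identity $k_0$ times. The remainder is
$O(\tau^{k_0+1})$. To estimate a middle term, expand $h_{s,t}$ up to degree
$k_0$ as a polynomial in the vectors $\sqrt{q/L}\,\xi_i$, $s\le i\le t$, with
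bounded $\cG$-measurable coefficients. By Lemma \ref{freeze}, the conditional
expectation given $\cH_{s-2}$ of a monomial of degree $j\ge1$ differs from its
$E^*$-expectation by at most $C\tau^jm^{-a}$ in $L^1$. Thus in Lemma \ref{rec}
we have $E|\epsilon_t|\le C\tau m^{-a}$ for $t>k_0+1$, and $|\epsilon_t|\le C$
otherwise. It follows that $E|\Theta_t|\le C\tau m^{-a}$ for $t>T_0$. Moreover
\[
\Phi_{2T_0}-e^{\Lambda_k}\Phi_{T_0}
=\sum_{T_0<t\le2T_0}\Theta_t\prod_{t<s\le2T_0}\lambda_s,
\]
and by \eqref{6.7} the products are bounded on $\Omega_0$. The left side is the
conditional expectation, given $\cH_0$, of the variable in the definition of
$\cE_k$. Therefore
\[
E\Big(\mathbf 1_{\Omega_0}\sum_k\cE_k\Big)\le C(N/m)\tau m^{-a}\le C\tau.
\]
Proposition \ref{core} now gives $E\pi_j\le CN_j^{-\ve/2}$. Lemma \ref{glue}
yields the required approximation of $\Pi\Psi$.

Finally let $Dv=0$, return to the original numbering of the subblocks, and put
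$U=\sum_tv\cdot\xi_t$. By Lemma \ref{freeze} for equal or adjacent subblocks,
and by \eqref{6.5} and $a>1$ for the others,
\[
EU^2=\sum_tv\cdot(E\sigma_t)v+O(\del_0^2)=O(\del_0^2),
\]
the last step being Lemma \ref{cov}. Doob's inequality gives
$\max_s|E(U|\cH_s)|\le\del$, except with probability $CN^{-2\ve}$. Also
\[
\Big|E(U|\cH_s)-\sum_{t\le s}v\cdot\xi_t\Big|
\le C\del_0+C\sum_{t\ge s+2}|E(\xi_t|\cH_s)|.
\]
By \eqref{6.5} the expectations of the last term sum over $s$ to $O(\del_0)$.
So the partial sums of $v\cdot\tilde Y$ in the window are $O(\del)$, except with
probability $CN^{-\ve}$. We apply the Borel--Cantelli lemma and sum over the
windows.
\end{proof}

\section{Lower bounds}\label{sec7}

We prove Theorem \ref{thmO}. In all three examples $Q$ is a Brownian motion, and
$\cF_{kl}$ is generated by $X(k),\dots,X(l)$.

(i) The $n$th summand contains the sign $X(\ell n)$, which occurs in no earlier
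summand. So $\Xi$ is a simple random walk and $Q$ is standard. Over intervals of
length $u=[\log_2t]$ in $[0,t]$ the increments of $\Xi$ are at most $u$. By the
Erd\H os--R\'enyi law \cite{ER}, the largest increment of $Q$ is asymptotic to
$\sqrt{2\log2}\,u$, and $\sqrt{2\log 2}>1$.

(ii) Choose $a'>a$ with $(1+a/b)/(a'+1)>\gamma$. Take a stationary renewal
process with cycle lengths $\tau_k$, where $P\{\tau_k>n\}=(n+1)^{-a'-1}$ for
$n\ge0$. On each cycle let $X(n)$ be constant and equal to $\pm\tau_k^{a/b}$,
with independent symmetric signs. Let $F=x_1$ and $\iota=\kappa=1$. Since
$E\tau_1^{a+1}<\infty$, we have $E|X(0)|^b<\infty$. For the same reason the first
common renewal of two independent stationary copies has a finite moment of order
$a$ \cite{Li}, whence $\fb(n)=O(n^{-a})$.

Almost surely the $k$th cycle ends at time $O(k)$, and $\tau_k\ge k^{1/(a'+1)}$
infinitely often. Over such a cycle $\Xi$ changes by $\tau_k^{1+a/b}$, whereas
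$Q$ changes by $O(\sqrt{\tau_k\log k})$. This proves (ii).

(iii) Let $k_j=j+3$ and $m_j=(j+2)!/2$, so that $m_0=1$ and $m_{j+1}=k_jm_j$. We
define laws $\nu_j$ on $\{-1,1\}^{m_j}$. Let $\nu_0$ be uniform, let $\del_+$ be
the unit mass at the word $(1,\dots,1)$, and let $\pi_j$ be the
$\nu_j$-probability of this word. Put
\begin{equation}\label{7.1}
\nu_{j+1}=\nu_j^{\otimes k_j}+\pi_j^{k_j-1}(\del_+-\nu_j)^{\otimes k_j}.
\end{equation}
The second term has total mass zero. It can be negative only at words in which
at most $k_j-1$ of the subwords are $(1,\dots,1)$, and there the first term
dominates it. So $\nu_{j+1}$ is a probability measure. The second term
disappears when any one subword is integrated out. Hence any $k_j-1$ subwords
are independent with law $\nu_j$, and by induction the letters are pairwise
independent symmetric signs.

We have $\pi_{j+1}=\pi_j^{j+2}(\pi_j+(1-\pi_j)^{k_j})$. The last factor is at
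most $1$, so $\pi_j\le2^{-(j+1)!}$. That factor is therefore bounded below, and
we obtain
\begin{equation}\label{7.2}
\log(1/\pi_j)\le C(j+1)!\le Cm_j/j\qquad(j\ge1).
\end{equation}
The second term of \eqref{7.1} has total variation at most
$2^{k_j-(j+2)!}\le C2^{-m_j}$.

Let $X$ be the concatenation of independent words: for $j=1,2,\dots$ in turn,
take $\lceil j/\pi_j\rceil$ words with law $\nu_j$. Then \eqref{2.1} holds. Let
$F$ be a bounded Lipschitz function equal to $x_1$ on $[-1,1]^\ell$.

To estimate $\fb(n)$, suppose that a word with law $\nu_{j+1}$ contains both
times $t$ and $t+n$. If $n>2m_j$, then a whole subword lies strictly between
them. The other subwords are independent, and none of them meets both the past
and the future, so these are independent. If $n\le2m_j$, we replace $\nu_{j+1}$
by $\nu_j^{\otimes k_j}$ at a cost $C2^{-m_j}$, and pass to the subword
containing both times, if there is one. Thus
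\[
\fb(n)\le C\sum_{j:\,2m_j\ge n}2^{-m_j}\le C2^{-n/2}.
\]

Let $t_j$ be the time at which the words with law $\nu_j$ end. By \eqref{7.2},
$\log t_j\le Cm_j/j$. With probability at least $1-e^{-j}$ one of these words is
$(1,\dots,1)$. So almost surely, for all large $j$, the sum $\Xi$ increases by
$m_j$ over some interval of length $m_j$ in $[0,t_j]$. The increments of $Q$
over all such intervals are $O(\sqrt{m_j\log t_j})=o(m_j)$. Hence
\[
\max_{t\le t_j}|\Xi(t)-Q(t)|\ge m_j/3\ge cj\log t_j
\]
for all large $j$, which proves (iii). \qed

\end{document}
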